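\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Unions of lollipops determined by their spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lollipop is a cycle with one pendant path. Boulet and Jouve proved that every lollipop is determined by its adjacency spectrum. We extend this to any number of disjoint copies of a lollipop, to any disjoint union of odd lollipops, and to any disjoint union of lollipops with a common cycle length other than $4$. For each fixed $r$, almost every union of $r$ lollipops is also determined by its spectrum. The same statement for all unions is false: we give counterexamples of arbitrarily large girth.
\end{abstract}

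\section{Introduction}

For a simple graph $G$, let $Q_G$ be the characteristic polynomial of its adjacency matrix and $\lambda_1(G)$ its spectral radius. We say that $G$ is \emph{determined by its spectrum} if every graph $H$ with $Q_H=Q_G$ is isomorphic to $G$; see \cite{DH} for a survey.

The lollipop $L(p,k)$, with $p\geq3$ and $k\geq1$, is a cycle $C_p$ with a pendant path of $k$ edges. It is called odd or even according to the parity of $p$. Haemers, Liu and Zhang \cite{HLZ} showed that odd lollipops are determined by their spectrum. Boulet and Jouve \cite{BJ} proved this for all lollipops; they report that Tayfeh-Rezaie had also obtained the case of even $p\geq6$. Later work treats other connected graphs, such as odd cycles with several pendant edges at a vertex \cite{ZZ}, dumbbells \cite{WBHL} and kites \cite{ST}.

The property is not preserved by disjoint union, since $C_4\cup K_1$ is cospectral with $K_{1,4}$. Unions of paths and cycles are studied in \cite{CSS,DH,VV}, but we know of no result on unions of several lollipops. We prove the following.

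\begin{theorem}\label{main}
The graph $G=L(p_1,k_1)\cup\dots\cup L(p_r,k_r)$ is determined by its spectrum in each of these cases:
\begin{itemize}
\item[i)] all the $p_i$ are odd;
\item[ii)] $p_1=\dots=p_r\neq4$;
\item[iii)] $p_i>2k_i+4$ for all $i$;
\item[iv)] $p_i<2k_i$ and $p_i\neq4$ for all $i$;
\item[v)] $p_i>6r+12$ and $|p_i-2k_j|>6r$ for all $i,j$;
\item[vi)] all the components are isomorphic.
\end{itemize}
\end{theorem}

The theorem of \cite{BJ} is the case $r=1$ of vi). We use it only for the copies of $L(4,k)$. Among the choices of parameters bounded by $N$, condition v) fails for a proportion $O(r^3/N)$. Our second result shows that some hypothesis is needed, and that the inequality $p_i<2k_i$ in iv) cannot be replaced by $p_i\leq2k_i$.

\begin{theorem}\label{counter}
Let $N_j=L(2j-2,j-1)\cup L(2j+2,2j-2)$, and let $D_j$ consist of two cycles $C_{2j}$ joined by a path of $2j$ edges. For every $j\geq4$ the graphs
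\[
2N_j\cup2N_{j+1}\cup N_{j+2}\qquad\text{and}\qquad
2D_j\cup2D_{j+1}\cup D_{j+2}\cup4P_{j-2}\cup P_{j+2}
\]
are cospectral.
\end{theorem}

As in \cite{BJ,HLZ}, we get the degrees of a cospectral graph from the fourth spectral moment. We then eliminate the vertices of degree at most $2$ and count closed walks on the remaining ones. The substitution $x=z+1/z$ and the use of Kronecker's theorem are standard; see McKee and Smyth \cite{MS}. Related computations, and the threshold $3/\sqrt2$, appear in \cite{LL,WN}.

Section \ref{basic} sets up the tools, section \ref{odd} treats odd lollipops, and section \ref{even} contains the other cases and the counterexamples. One numerical lemma is proved in the appendix.

Throughout, $rG$ is the disjoint union of $r$ copies of $G$, $P_j$ is the path with $j$ vertices, and $\delta(v)$ is the degree of $v$. A vertex of degree $3$ is \emph{cubic}, and an eigenvalue greater than $2$ is \emph{large}. The numbers of vertices, edges, cubic vertices and $j$-cycles are $n$, $m$, $c$ and $c_j$. We write $\lambda(p,k)=\lambda_1(L(p,k))$.

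\section{Basic results}\label{basic}

\subsection{Known results}

We use interlacing and the Perron--Frobenius theorem freely. The following facts are in \cite{BJ,CDS}.

\begin{proposition}\label{known}
\begin{itemize}
\item[i)] The spectrum determines $n$, $m$, whether the graph is bipartite, and otherwise the length of its shortest odd cycle.
\item[ii)] $L(p,k)$ has exactly one large eigenvalue, which is less than $\sqrt5$. Moreover $Q_{L(p,k)}(2)=-pk$.
\item[iii)] Two cycles sharing one vertex form a graph of spectral radius greater than $\sqrt5$.
\end{itemize}
\end{proposition}

The usual count of closed walks of length $4$ can be written as
\begin{equation}\label{four}
\sigma:=\sum_v\frac{(\delta(v)-1)(\delta(v)-2)}2+2c_4
=\frac14\sum_i(\lambda_i^2-1)(\lambda_i^2-4).
\end{equation}
For a bipartite graph with $c_4=0$ and degrees in $\{1,2,3\}$, the count of closed walks of length $6$ in \cite{BJ} becomes
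\begin{equation}\label{six}
\sum_i\lambda_i^6=44m-24n+36c+6\eta+12c_6,\qquad
\eta=\sum_{vw\in E}(\delta(v)-2)(\delta(w)-2).
\end{equation}
For $L(4,k)$ with $k\geq2$ this moment is $20n+96$ \cite{BJ}.

\subsection{A matrix indexed by the cubic vertices}

Call a graph $X$ \emph{admissible} if its degrees lie in $\{1,2,3\}$ and none of its components is a cycle. Cutting $X$ at its cubic vertices divides it into \emph{threads} of four kinds:
\begin{itemize}
\item \emph{tails}, from a cubic vertex to a pendant vertex;
\item \emph{links}, between two distinct cubic vertices;
\item \emph{loops}, that is, cycles with exactly one cubic vertex;
\item \emph{path components}.
\end{itemize}
There are $2c+n-m$ threads. The length of a thread $T$ is its number of edges, and $\nu(T)-1$ denotes its number of non-cubic vertices. A \emph{dumbbell} consists of two loops and a link.

For $x>2$ we always write $x=z+1/z$ with $0<z<1$, and we put
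\[
q=z^2,\quad \kappa=\frac{2q-1}{1-q},\quad
f(j)=\frac{q^j}{1-q^j},\quad g(j)=\frac{2z^j}{1+z^j},\quad h(j)=\frac{z^j}{1-q^j}.
\]
Define a symmetric matrix $W$, indexed by the cubic vertices, by adding up the following contributions. A tail of length $k$ at $v$ adds $f(k+1)$ to $W_{vv}$. A loop of length $p$ at $v$ adds $-g(p)$ to $W_{vv}$. A link of length $\ell$ between $v$ and $w$ adds $f(\ell)$ to $W_{vv}$ and $W_{ww}$, and $-h(\ell)$ to $W_{vw}$ and $W_{wv}$.

\begin{lemma}\label{schur}
Let $X$ be admissible and $x>2$.
\begin{itemize}
\item[i)] The number of eigenvalues of $X$ greater than $x$ (resp.\ equal to $x$) is the number of negative (resp.\ zero) eigenvalues of $W-\kappa I$.
\item[ii)] If $x$ is an eigenvalue of $X$, then some cubic vertex $v$ satisfies $-\kappa\leq\frac12\sum g(\ell)$. The sum is over the lengths of the links and loops at $v$, a loop being counted twice.
\item[iii)] With $\gamma=(1-q)/(1-2q)$ we have, as rational functions of $z$,
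\begin{equation}\label{phi}
\Phi_X:=\frac{(1-q)^{2c+n-m}}{(1-2q)^c}\,z^nQ_X(x)
=\det(I+\gamma W)\prod_T(1-q^{\nu(T)}).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The non-cubic vertices induce the paths $P_{\nu(T)-1}$, so their block in $xI-A$ is positive definite. We have $Q_{P_{\nu-1}}(x)=z^{1-\nu}(1-q^\nu)/(1-q)$. Hence the diagonal and off-diagonal corner entries of $(xI-A(P_{\nu-1}))^{-1}$ are $z-(1-q)f(\nu)/z$ and $(1-q)h(\nu)/z$. For $\nu=1$ these expressions equal $0$ and $1$, which accounts for links of length $1$. Since $x-3z=-(1-q)\kappa/z$, the Schur complement of the block is $\frac{1-q}z(W-\kappa I)$. This gives i) and iii). Part ii) follows from Gershgorin's theorem, because $h-f=g/2$.
\end{proof}

\subsection{Counting closed walks}

We give a \emph{weight} $\omega$ to the following parts of an admissible graph. A tail or link of length $\ell$ has weight $2\ell+4$. A path component $P_j$ has weight $2j+2$. The weight of a cycle is its length.

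\begin{lemma}\label{walks}
Let $X$ be admissible, with all links of length at least $3$ and all weights at least $\omega_0$. Then, as power series in $z$,
\[
\log\Phi_X=\sum_{\rm tails}\frac{z^\omega}{1-2q}
-\sum_{\rm links}\frac{z^\omega}{(1-2q)^2}
-\sum_{\rm paths}z^\omega-2\sum_{\rm cycles}\gamma^sz^\omega
+O\big(z^{\max(\omega_0+1,\,2\omega_0-8)}\big),
\]
where $s$ is the number of cubic vertices on the cycle.
\end{lemma}

\begin{proof}
By \eqref{phi},
\[
\log\Phi_X=\sum_T\log(1-q^{\nu(T)})+\sum_{s\geq1}\frac{(-1)^{s-1}}s\gamma^s\operatorname{tr}W^s .
\]
Expand the logarithms and the entries of $W$ in powers of $z$, keeping $\gamma$ as a factor. The links used by a closed walk split into cycles and doubled links. So every exponent is a sum of \emph{pieces}: $2k+2$ for a tail of length $k$, $2\ell$ for a link of length $\ell$, and the weight for a cycle or a path component.

Consider first the terms with a single piece. A tail gives $(\gamma-1)q^{k+1}$, a link gives $(-1+2\gamma-\gamma^2)q^\ell$, a path component gives $-z^\omega$, and a cycle gives $-2\gamma^sz^\omega$. As $\gamma-1=q/(1-2q)$, these are the displayed terms. A piece coming from a link is at least $\max(\omega_0-4,6)$, and any other piece is at least $\max(\omega_0-2,3)$. Thus every term with two or more pieces belongs to the error term.
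\end{proof}

\subsection{Comparing spectral radii}

Put $S(u,t)=1-2q-u+qt+(2-q)ut$, so that
\begin{equation}\label{S}
\frac t{1-t}-\frac{2u}{1+u}-\kappa=\frac{S(u,t)}{(1-q)(1+u)(1-t)}.
\end{equation}
By lemma \ref{schur}, $S(z^p,q^{k+1})$ has the sign of $x-\lambda(p,k)$. For $u>0$ and $0<t\leq q$, the function $S$ increases with $t$ and decreases with $u$. So $\lambda(p,k)$ is strictly increasing in $k$ and strictly decreasing in $p$. At $q=(\sqrt5-1)/2$ we have $\kappa=f(2)$, and therefore
\begin{equation}\label{low}
\lambda(p,k)>\sqrt{2+\sqrt5}.
\end{equation}

\begin{lemma}\label{compare}
\begin{itemize}
\item[i)] If $p\geq2k+6$, then $\lambda(p',k')>\lambda(p,k)$ whenever $k'>k$.
\item[ii)] If $p<2k$ and $p\neq4$, then $\lambda(p,k)>3/\sqrt2$, and $\lambda(p',k')<\lambda(p,k)$ whenever $p'>p$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Take $x=\lambda(p,k)$ and $y=q^{k+2}$. Since $z^p\leq qy$, we have
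\[
0\geq(1-y)S(qy,y/q)=1-2q+qy+y^2\big(1-(2-q)y\big)>1-2q+qy .
\]
(This factorization also underlies the exceptional T-shape trees of Wang and Xu \cite{WX}.) For $k'>k$ it follows that $S(z^{p'},q^{k'+1})<1-2q+qy<0$.

ii) Let $u=z^p$ and $B=q+(2-q)u$. Since $q^{k+1}\leq z^3u$, we have
\[
S(u,q^{k+1})\leq1-2q-u(1-z^3B).
\]
This is negative at $q=1/2$, so $\lambda(p,k)>3/\sqrt2$. Now take $x=\lambda(p,k)$. If $p\geq5$, then $q<1/2$ gives $z^3B<0.28<1-z$. If $p=3$, then $x\geq\lambda(3,2)=2.2143\ldots$, so $z<0.632$ and again $z^3B<1-z$. Hence $1-2q>z^{p+1}$, and $S(z^{p'},q^{k'+1})>0$ for all $p'>p$.
\end{proof}

The remaining odd lollipops are examined in the appendix, which gives the following.

\begin{lemma}\label{coinc}
If $p$ is odd, $p'>p$ and $\lambda(p,k)=\lambda(p',k')$, then $(p,k;p',k')$ is $(3,1;5,4)$ or $(5,1;12,3)$.
\end{lemma}

\subsection{Structure of a cospectral graph}

A \emph{reduced pair} consists of a union $G$ of $r\geq1$ lollipops $L(p_i,k_i)$ with all $p_i\neq4$, and a cospectral graph $H$ with no component isomorphic to a component of $G$. Conditions i)--v) of theorem \ref{main} survive the deletion of components. So in these cases it is enough to show that there is no reduced pair.

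For a reduced pair we put $p=\min p_i$ and $k=\min k_i$. If $x$ is a large eigenvalue, then $\kappa=f(k_i+1)-g(p_i)$ for some $i$, whence
\begin{equation}\label{window}
-g(p)<\kappa<f(k+1).
\end{equation}

\begin{lemma}\label{degrees}
In a reduced pair, $H$ is admissible, has $r$ cubic vertices and has no $4$-cycle, so that $\Phi_H=\Phi_G$. Each component of $H$ has as many large eigenvalues as cubic vertices. All links have length at least $3$, and there are at most $r/2$ path components.
\end{lemma}

\begin{proof}
By interlacing, a graph has no more large eigenvalues than vertices of degree at least $3$. So $H$ has at least $r$ such vertices. By \eqref{four}, $\sigma(H)=\sigma(G)=r$. Hence there are exactly $r$, they are cubic, and $H$ has no isolated vertex and no $4$-cycle. The interlacing bound is then attained in each component. No component is a cycle, as $2$ is not an eigenvalue.

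If a link had length $1$ or $2$, we could delete one vertex and leave at most $r-2$ cubic vertices. Then $H$ would have at most $r-1$ large eigenvalues. Finally, the numbers $m-n$ of the components add up to $0$. This number is $-1$ for a path and at most $c/2$ for any other component.
\end{proof}

\begin{lemma}\label{threads}
Let $X$ be a component of $H$ which is neither a path nor a lollipop.
\begin{itemize}
\item[i)] The loops of $X$ are longer than $p$, and its tails are longer than $k$.
\item[ii)] If $x$ is the least large eigenvalue of $X$, then every link length $\ell$ in $X$ satisfies $z^\ell/(1-z^\ell)\leq\kappa+g(p)$.
\item[iii)] A link with no loop at either end is longer than $2k+2$.
\end{itemize}
\end{lemma}

\begin{proof}
A loop of $X$, of length $p'$, is attached to a link, of length $\ell$ say. Let $X'$ be the subgraph formed by the loop, the link and the other two edges at the far end of the link. At $x=\lambda_1(X)\geq\lambda_1(X')$, the matrix $W-\kappa I$ of $X'$ is positive semidefinite. Since $2f(2)-\kappa=1/(1+q)$, the test vector $(1,z^\ell)$ gives
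\[
0\leq-g(p')-\kappa-q^\ell+\frac{q^\ell}{1+q}<-g(p')-\kappa .
\]
By \eqref{window} we get $p'>p$.

Now let $x$ be the least large eigenvalue of $X$. By lemmas \ref{schur} and \ref{degrees}, the matrix $W-\kappa I$ of $X$ is negative semidefinite. A vertex $v$ carrying a tail of length $k'$ carries no loop. So $f(k'+1)\leq W_{vv}\leq\kappa<f(k+1)$, and $k'>k$.

For a link between $v$ and $w$, use the test vector $e_v-e_w$ and the identity $f(\ell)+h(\ell)=z^\ell/(1-z^\ell)$. This gives ii). If there is no loop at $v$ or $w$, the term $g(p)$ can be dropped, and iii) follows from \eqref{window}.
\end{proof}

\begin{proposition}\label{key}
In a reduced pair:
\begin{itemize}
\item[i)] $p\leq2k+4$, and all the weights of $H$ are at least $p$;
\item[ii)] every $p$-cycle of $H$ lies in a component $L(p,k')$, and $\lambda(p,k')=\lambda(p_i,k_i)$ for some $i$ with $p_i>p$.
\end{itemize}
\end{proposition}

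\begin{proof}
i) By lemma \ref{threads}, a tail of $H$ of length $k'\leq k$ lies in a component $L(p',k')$. We have $\lambda(p',k')=\lambda(p_i,k_i)$ for some $i$. The two lollipops are distinct and $k_i\geq k'$, so $k_i>k'$ and $p_i>p'$. Lemmas \ref{compare} i) and \ref{coinc} now give $p'\leq2k'+4$.

Let $\omega_0$ be the least weight in $H$, and suppose $\omega_0\leq2k+4$. By the previous paragraph, each tail of weight $\omega_0$ lies in a lollipop whose cycle also has weight $\omega_0$. So the coefficient of $z^{\omega_0}$ in $\log\Phi_H$ is negative, by lemma \ref{walks}. Whatever the value of $\omega_0$, the series $\log\Phi_H$ therefore cannot begin with a positive multiple of $z^{2k+4}$. But $\log\Phi_G$ begins in this way if $p>2k+4$. Hence $p\leq2k+4$. Then $\log\Phi_G=O(z^p)$, which forces $\omega_0\geq p$.

ii) A cycle which is not a loop consists of at least two links, whose ends carry no loops. By lemma \ref{threads} iii) it is longer than $4k+4>p$. So a $p$-cycle is a loop, and its component is a lollipop by lemma \ref{threads} i). This lollipop has the same spectral radius as some $L(p_i,k_i)$, and $p_i\neq p$ because the pair is reduced.
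\end{proof}

\section{A union of odd lollipops is determined by its spectrum}\label{odd}

Theorem \ref{main} i) follows from the next proposition, which we also need for even cycles.

\begin{proposition}\label{peven}
If a reduced pair has neither $L(10,1)$ nor $L(12,3)$ as a component of $G$, then $p$ is even.
\end{proposition}

\begin{proof}
Suppose $p$ is odd. Then $H$ has a $p$-cycle. By proposition \ref{key} and lemma \ref{coinc}, $p=3$ and every triangle of $H$ lies in a component $L(3,1)$. So $G$ has no component $L(3,1)$. By lemma \ref{compare} ii), $\lambda_1(G)=\lambda(3,k_0)$ for some $k_0\geq2$. Let $X$ be a component of $H$ with this spectral radius. All its cycles have length at least $5$.

At $x=\lambda_1(X)$ we have $z<0.632$, so
\[
-\kappa>0.334,\qquad \tfrac12g(4)+g(5)<0.322,\qquad \tfrac12g(3)+g(6)<0.322 .
\]
Hence the vertex $v$ of lemma \ref{schur} ii) has either two links of length $4$ or a link of length $3$. If $v$ carries a loop, that loop has length $5$. By lemma \ref{threads} iii), each of these short links has a loop at one end at least.

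Now take $x=\sqrt{2+\sqrt5}$. By \eqref{low}, $\kappa I-W$ is positive definite. To three decimals,
\[
\kappa=0.618,\quad f(3)=0.309,\quad h(3)=0.636,\quad f(4)=0.171,\quad h(4)=0.447,\quad g(5)=0.462 .
\]
Two links of length $4$ at $v$ would both lead to loops. This is impossible, since
\[
(\kappa-2f(4))(\kappa-f(4)+g(5))<2h(4)^2 .
\]
A link of length $3$ with a loop at only one end is impossible too, since
\[
(\kappa-f(3))(\kappa-f(3)+g(5))<h(3)^2 .
\]
So $X$ is a dumbbell, with a link of length $3$ and loops of lengths $5$ and $p'\geq5$.

If $p'=5$, then
\[
Q_X=(x^2+x-1)^2(x^4-2x^3-3x^2+6x-1)(x^4-5x^2+3).
\]
The two quartics divide $Q_{L(3,3)}$ and $Q_{L(10,1)}$ respectively, and the large eigenvalues of $X$ are $\lambda(3,3)$ and $\lambda(10,1)$. By lemma \ref{compare} i), $L(10,1)$ is the only lollipop with the latter spectral radius. This contradicts the hypothesis.

If $p'>5$, one diagonal entry of $W$ increases, so $\lambda_1(X)<\lambda(3,3)$. Thus $\lambda_1(X)=\lambda(3,2)$, for which $z=0.63197\ldots$. There the equation $\det(W-\kappa I)=0$ gives $0.072<g(p')<0.073$. But $g(7)>0.077$ and $g(8)<0.05$, a contradiction.
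\end{proof}

\section{Unions containing even lollipops}\label{even}

In the first three subsections, $(G,H)$ is a reduced pair satisfying the stated condition of theorem \ref{main}, and we derive a contradiction.

\subsection{Equal cycles or short tails: cases ii) and iii)}

Case iii) contradicts proposition \ref{key} i) at once.

In case ii), $H$ has no $p$-cycle, by proposition \ref{key} ii). At every large eigenvalue we have $\kappa+g(p)\leq f(k+1)$. By lemma \ref{threads} ii), every link has length at least $2k+2\geq p-2$, and so has weight greater than $p$. Thus only path components contribute negatively to the coefficient of $z^p$ in $\log\Phi_H$, which is at least $-r/2$. In $\log\Phi_G$ this coefficient is at most $-2r+r=-r$. \qed

\subsection{Long tails: case iv)}

By proposition \ref{peven}, $p$ is even, so $p\geq6$. By lemma \ref{compare} ii), the spectral radius $\lambda$ of $G$ is that of a component $L(p,k_0)$. This component is bipartite, so $-\lambda$ is an eigenvalue of some component $X$ of $H$. Then $X$ is bipartite and $\lambda_1(X)=\lambda$. Its cycles have length at least $p$. By lemma \ref{compare} ii) and because the pair is reduced, $X$ is not a lollipop.

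All large eigenvalues exceed $3/\sqrt2$. So at $q=1/2$, where $\kappa=0$, the matrix $W$ of $X$ is negative definite. Every cubic vertex therefore carries a loop, and $X$ is a dumbbell. Its loops have length at least $p+2$, by lemma \ref{threads}. If its link has length $\ell$, then $\det W>0$ gives $z^\ell<h(\ell)<g(p+2)<z^p$. Hence $\ell\geq p+1$.

Now take $x=\lambda$ and $u=z^p$. We have $0<1-2q<u<1/8$, so $7/16<q<1/2$. Lemma \ref{schur} ii) gives $-\kappa\leq g(p+2)+\frac12g(p+1)$, which by \eqref{S} means $S(qu,-zu)\leq0$. On the other hand $q^{k_0+1}\leq q^2u$, so $S(u,q^2u)\geq0$. Subtracting, we obtain
\[
\psi(q):=1-q-q^3-q^{3/2}\leq(2-q)(q^2+q^{3/2})u<0.91u .
\]
The inequality $S(u,q^2u)\geq0$ also gives $1-2q>0.82u$. Since $\psi(1/2)>0$ and $\psi'<-5/2$ on $[7/16,1/2]$, we get $\psi(q)>\frac54(1-2q)>u$, a contradiction. \qed

\subsection{Almost all unions: case v)}

Again $p$ is even, by proposition \ref{peven}. Since $p\leq2k+4$, the hypothesis gives $2k>p+6r$. By lemma \ref{threads} ii) and \eqref{window}, each link length $\ell$ satisfies $z^\ell/(1-z^\ell)<3z^p/(1-z^p)$ at some large eigenvalue. There $z<0.787$ by \eqref{low}, so $z^{-5}>3$ and $\ell\geq p-4$.

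Put $E=p+6r+4$, so that $E<2k+4$ and $E<2p-8$. The tails of $G$, the links of $H$ and the cycles of $H$ which are not loops all have weight greater than $E$. Apply lemma \ref{walks} with $\omega_0=p$ to both graphs, and multiply by $1-2q$. Modulo $z^{E+1}$ we find
\[
\sum_{\text{tails of }H}z^\omega-(1-2q)\sum_{\text{paths of }H}z^\omega
-2(1-q)\Big(\sum_{\text{loops of }H}z^\omega-\sum_iz^{p_i}\Big)\equiv0 .
\]
As $H$ has $2r$ threads, at most $3r$ weights occur here, and one of them is $p$. So one of the $3r$ numbers $p+6,p+8,\dots,E$, say $E'$, does not occur. The terms of even weight less than $E'$ involve only even powers of $z$ up to $z^{E'}$, and no other term involves these powers. Hence they add up to the zero polynomial. Setting $z=1$ shows that there is no tail and no path component among them.

The coefficient of $z^p$ now shows that $H$ has a $p$-cycle. It lies in a component $L(p,k')$, and $2k'+4\geq E'\geq p+6$. Thus $p<2k'$, and lemma \ref{compare} ii) contradicts proposition \ref{key} ii). \qed

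\subsection{The graph $rL(4,k)$ is determined by its spectrum}

This is the only part of case vi) not covered by case ii). Lemma \ref{degrees} does not apply, and we use algebraic conjugates instead. Let $L=L(4,k)$ and $\lambda=\lambda(4,k)$.

\begin{lemma}\label{cyclo}
The only possible eigenvalues of $L$ of the form $2\cos\pi\theta$, with $\theta$ rational, are $0$ and $\pm\sqrt2$. The multiplicity of $\sqrt2$ is $1$ if $k\equiv3\pmod4$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $z$ be a root of unity such that $z+1/z$ is an eigenvalue and $q^2\neq1$. Put $\zeta=q^{k+2}$. By \eqref{phi} and \eqref{S} we have $S(q^2,q^{k+1})=0$, that is,
\[
(1-q^2)(1+\zeta)=2q(1-\zeta).
\]
So $\zeta\neq\pm1$. Extend the $2$-adic valuation so that $2$ has value $1$. For a root of unity $\xi\neq\pm1$, the value of $1-\xi$ is at most $1/2$. Hence $1+\zeta$ and $1-\zeta$, whose sum is $2$, have the same value. So $1-q^2$ has value $1$, and $q^2=-1$. Since $\pm2$ are not eigenvalues, the first claim follows.

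Next, $Q_L/x=(x^3-4x)Q_{P_k}-(x^2-2)Q_{P_{k-1}}$ is the characteristic polynomial of a path with edge weights $\sqrt2,\sqrt2,1,\dots,1$, so its roots are simple. It vanishes at $\sqrt2$ exactly when $Q_{P_k}$ does.
\end{proof}

Let $H$ be cospectral with $rL$. It is bipartite, and exactly $r$ of its components have spectral radius $\lambda$. By Kronecker's theorem and lemma \ref{cyclo}, every eigenvalue other than $0$ and $\pm\sqrt2$ is conjugate to $\lambda$ or $-\lambda$. So the other components have spectral radius at most $\sqrt2$ and are trees. Each of the $r$ components $X$ has $\pm\lambda$ as simple eigenvalues, whence
\[
Q_X=x^a(x^2-2)^bQ_L
\]
for some integers $a$ and $b\geq-1$. Here $b=-1$ requires $k\equiv3\pmod4$. For this component,
\begin{equation}\label{ab}
n=k+4+a+2b,\qquad n-m=a,\qquad \sigma=3+a-b,\qquad Q_X(2)=-2^{a+b+2}k .
\end{equation}
If $X$ is admissible, $c_4=0$ and $k\geq2$, then $c=\sigma$ and \eqref{six} gives
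\begin{equation}\label{eta}
2c+\eta+2c_6=4 .
\end{equation}
Note that $\eta$ is the number of links of length $1$ minus the number of tails of length $1$.

\begin{lemma}\label{apos}
We have $a\geq0$.
\end{lemma}

\begin{proof}
Suppose $a<0$. Then $\sigma\leq3$, while $\sigma-2c_4\geq\sum_v(\delta(v)-2)=-2a$. So $a=-1$ and $c_4=0$, which forces $k\geq2$. If there were a vertex of degree $4$, then $X$ would consist of two cycles sharing a vertex, against proposition \ref{known}. So $X$ is admissible, with $c=2-b\in\{2,3\}$. If $c=3$ there is only one tail, which contradicts \eqref{eta}. Hence $c=2$, $b=0$, there is no tail, and no link has length $1$.

A dumbbell would now have second eigenvalue at least $2$. So $X$ consists of three links, of lengths $\ell_1,\ell_2,\ell_3$ of the same parity, with sum $k+4$. Then
\[
-2k=Q_X(2)=\ell_1\ell_2\ell_3-2(\ell_1\ell_2+\ell_1\ell_3+\ell_2\ell_3),
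\]
that is, $\prod(\ell_i-2)=2\sum\ell_i$. The lengths are therefore even, and $\ell_i=2s_i+2$ gives $2s_1s_2s_3=s_1+s_2+s_3+3$. Up to order, the lengths are $(4,4,12)$ or $(4,6,6)$. If two links have the same length $\ell$, then $Q_{P_{\ell-1}}$ divides $Q_X$. In the first case $k=16$ and $\sqrt2$ is an eigenvalue. In the second, $1$ is an eigenvalue. Both contradict lemma \ref{cyclo}.
\end{proof}

Since $H$ has as many edges as vertices, it has no other components and $a=0$ for every $X$. The exponents $b$ then add up to $0$.

\begin{lemma}\label{bzero}
We have $b=0$ for every $X$.
\end{lemma}

\begin{proof}
Otherwise $k\equiv3\pmod4$ and some $X$ has $b\geq1$. This $X$ is unicyclic, is not a cycle, and has $\sigma\leq2$. So it is admissible, $c=3-b$, and its cycle has even length $p\geq6$. If $b=2$, then $X$ is a lollipop with the triple eigenvalue $\sqrt2$. This is impossible, since deleting a suitable vertex leaves a path. So $b=1$ and $c=2$, and by \eqref{ab} and \eqref{eta},
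\[
n\equiv1\pmod4,\qquad Q_X(2)=-8(n-6),\qquad \eta+2c_6=0 .
\]
Let $\alpha\leq\beta$ be the lengths of the two tails.

Suppose the cycle is a loop, and let $\ell$ be the length of the link. Then $2\cos(2\pi/p)$ is an eigenvalue, so $p=8$ by lemma \ref{cyclo}. We find $Q_X(2)=-8\big(n-8+\alpha\beta(2-\ell)\big)$. Hence $\ell=\alpha=1$, $\beta=2$ and $n=12$, a contradiction.

So both cubic vertices lie on the cycle, at distance $d\leq p/2$. Then $n=p+\alpha+\beta$ and $Q_X(2)=-p(2\alpha\beta+\alpha+\beta)+\alpha\beta d(p-d)$, which gives
\begin{equation}\label{dio}
\alpha\beta\big(2p-d(p-d)\big)+(p-8)(\alpha+\beta-8)=16 .
\end{equation}
As $\alpha+\beta$ is odd, we have $\eta\geq-1$. So $p\geq8$ and $\eta=0$, which means that $\alpha=1$ exactly when $d=1$.
\begin{itemize}
\item If $d=1$, then $\beta(2p-7)=7p-40$ with $\beta$ even. So $\beta=2$ and $3p=26$.
\item If $d=2$, then $4\alpha\beta>16$, so $\alpha+\beta$ is $5$ or $7$. The first value gives $3(p-8)=8$. The second gives $p=4\alpha\beta-8$ and $n\equiv3\pmod4$.
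\item If $d\geq3$ and $p=8$, then $\alpha\beta(4-d)^2=16$, although one of $\alpha,\beta$ is odd and greater than $1$.
\item If $d\geq3$ and $p\geq10$, the left side of \eqref{dio} is at most
\[
\alpha\beta-(p-8)(\alpha\beta-\alpha-\beta+8)\leq-(\alpha-2)(\beta-2)-12<0 .
\]
\end{itemize}
Each case is impossible.
\end{proof}

Thus $H$ has $r$ components, each cospectral with $L$. By the theorem of Boulet and Jouve \cite{BJ}, each is isomorphic to $L$. This completes the proof of theorem \ref{main}. \qed

\subsection{Some unions are not determined by their spectrum}

\begin{proof}[Proof of theorem \ref{counter}]
Write $\langle i\rangle=1-q^i$, $u=q^j$ and $U=1-2q-(2-q)u$. By \eqref{phi} and \eqref{S},
\[
\Phi_{P_i}=\langle i+1\rangle,\qquad (1-2q)\Phi_{L(p,k)}=(1-z^p)S(z^p,q^{k+1}).
\]
Expanding both sides, one checks that
\[
S(u/q,u)=(1-u/q)U,\qquad S(qu,u^2/q)=(1+u)S(u,u),\qquad S(u,-u)=(1+u)U .
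\]
The matrix $W$ of $D_j$ has the eigenvalues $t/(1-t)-2u/(1+u)$ with $t=\pm u$. Therefore
\begin{align*}
(1-2q)^2\Phi_{D_j}&=\langle j\rangle^2(1+u)\,U\,S(u,u),\\
(1-2q)^2\Phi_{N_j}&=\langle j-1\rangle^2\langle j+1\rangle(1+u)\,U\,S(u,u).
\end{align*}
So the ratios $R_j=\Phi_{N_j}/\Phi_{D_j}=\langle j-1\rangle^2\langle j+1\rangle/\langle j\rangle^2$ satisfy
\[
R_j^2R_{j+1}^2R_{j+2}=\langle j-1\rangle^4\langle j+3\rangle=\Phi_{P_{j-2}}^4\Phi_{P_{j+2}} .
\]
Hence the two graphs of the theorem have the same $\Phi$. Both have ten cubic vertices, $35j+13$ vertices and $35j+13$ edges. By \eqref{phi} they are cospectral.
\end{proof}

\section{Conclusion}

The spectral characterization of the lollipop extends to all its multiples, to all unions of odd lollipops and to almost all unions with a given number of components. It does not extend to all unions, whatever lower bound is put on the girth. We have not classified the exceptions, which must contain an even cycle. In particular, we do not know whether $L(4,k_1)\cup\dots\cup L(4,k_r)$ is always determined by its spectrum when the $k_i$ are not all equal.

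\appendix
\section{Appendix: proof of lemma \ref{coinc}}

Write $k'=k+a$ and $p'=p+b$. By monotonicity, $a$ and $b$ are positive integers. By lemma \ref{compare}, the odd number $d=2k+4-p$ is $3$, $1$ or $-1$. Take $x=\lambda(p,k)$ and put
\[
\varepsilon=(2-q)z^{p-2},\qquad Y(a,b)=z^b-z^{d+2a}(1+\varepsilon z^b),\qquad y=Y(0,0).
\]
Since $S(z^{p+b},q^{k+a+1})=1-2q-z^pY(a,b)$, we must have $Y(a,b)=y$. For $a\geq0$, the function $Y$ is strictly increasing in $a$ and strictly decreasing in $b$. Its limits are $Y(\infty,b)=z^b$ and $Y(a,\infty)=-z^{d+2a}$.

Suppose first that $p\geq15$, so that $k\geq5$. The equation $S(z^p,q^{k+1})=0$ gives $-q^7<1-2q<z^{15}$. Hence $0.705<z<0.711$ and $0<\varepsilon<0.0182$. Substituting these bounds term by term gives table \ref{large}. By monotonicity, it excludes every pair $(a,b)$.

\begin{table}[ht]
\centering
\begin{tabular}{|r|c|l|l|}
\hline
$d$ & interval containing $y$ & values below it & values above it\\
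\hline
$3$ & $(0.63,\,0.65)$ & $Y(2,1),\ Y(\infty,2)$ & $Y(3,1)$\\
$1$ & $(0.275,\,0.296)$ & $Y(1,2),\ Y(3,3),\ Y(\infty,4)$ & $Y(1,1),\ Y(2,2),\ Y(4,3)$\\
$-1$ & $(-0.445,\,-0.40)$ & $Y(1,4)$ & $Y(1,3),\ Y(2,\infty)$\\
\hline
\end{tabular}
\caption{The case $p\geq15$.}\label{large}
\end{table}

There remain fifteen lollipops with $p\leq13$. If $y>0$, only the integers $b\geq1$ with $z^b>y$ can occur, and each determines one real number $a$. If $y<0$, only the integers $a\geq1$ with $z^{d+2a}>-y$ can occur, and each determines one real number $b$. The respective formulas are
\[
z^{d+2a}=\frac{z^b-y}{1+\varepsilon z^b},\qquad
z^b=\frac{y+z^{d+2a}}{1-\varepsilon z^{d+2a}} .
\]
Table \ref{small} lists all these solutions. Only the two in bold can be integers, and they give the two exceptions of the lemma. \qed

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|r|l|}
\hline
$(p,k)$ & $z$ & \multicolumn{1}{c|}{$y$} & values of $a$ for $b=1,2,\dots$\\
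\hline
$(3,1)$ & $0.66395$ & $0.4043$ & $0.79,\ \mathbf{3.00}$\\
$(5,2)$ & $0.67919$ & $0.5357$ & $1.38$\\
$(7,3)$ & $0.69119$ & $0.5905$ & $1.82$\\
$(9,4)$ & $0.69842$ & $0.6176$ & $2.12$\\
$(11,5)$ & $0.70250$ & $0.6315$ & $2.31$\\
$(13,6)$ & $0.70471$ & $0.6388$ & $2.42$\\
$(7,2)$ & $0.70367$ & $0.1137$ & $0.49,\ 1.04,\ 1.68,\ 2.47,\ 3.59,\ 6.46$\\
$(9,3)$ & $0.70402$ & $0.2052$ & $0.61,\ 1.35,\ 2.33,\ 4.11$\\
$(11,4)$ & $0.70522$ & $0.2491$ & $0.69,\ 1.54,\ 2.81$\\
$(13,5)$ & $0.70607$ & $0.2709$ & $0.73,\ 1.65,\ 3.12$\\
\hline
$(p,k)$ & $z$ & \multicolumn{1}{c|}{$y$} & values of $b$ for $a=1,2,\dots$\\
\hline
$(5,1)$ & $0.71364$ & $-0.1003$ & $3.31,\ \mathbf{7.00}$\\
$(7,1)$ & $0.74020$ & $-0.7869$ & none\\
$(9,2)$ & $0.71768$ & $-0.5963$ & $6.02$\\
$(11,3)$ & $0.71129$ & $-0.5038$ & $4.47$\\
$(13,4)$ & $0.70896$ & $-0.4586$ & $3.95$\\
\hline
\end{tabular}
\caption{The case $p\leq13$. Each entry is correct to within one unit in its last place.}\label{small}
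\end{table}

\clearpage
\begin{thebibliography}{99}
\bibitem{BJ} R. Boulet and B. Jouve, The lollipop graph is determined by its spectrum, \emph{Electron. J. Combin.} 15 (2008), R74; arXiv:0802.1035.
\bibitem{CDS} D. Cvetkovi\'c, M. Doob and H. Sachs, \emph{Spectra of Graphs}, 3rd ed., Barth, 1995.
\bibitem{CSS} D. Cvetkovi\'c, S. K. Simi\'c and Z. Stani\'c, Spectral determination of graphs whose components are paths and cycles, \emph{Comput. Math. Appl.} 59 (2010), 3849--3857.
\bibitem{DH} E. R. van Dam and W. H. Haemers, Which graphs are determined by their spectrum?, \emph{Linear Algebra Appl.} 373 (2003), 241--272.
\bibitem{HLZ} W. H. Haemers, X. Liu and Y. Zhang, Spectral characterizations of lollipop graphs, \emph{Linear Algebra Appl.} 428 (2008), 2415--2423.
\bibitem{LL} J. Lan and L. Lu, Diameters of graphs with spectral radius at most $\frac32\sqrt2$, arXiv:1112.4947.
\bibitem{MS} J. McKee and C. Smyth, Salem numbers, Pisot numbers, Mahler measure and graphs, \emph{Experiment. Math.} 14 (2005), 211--229.
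\bibitem{ST} S. Sorgun and H. Topcu, The kite graph is determined by its adjacency spectrum, arXiv:1701.06400.
\bibitem{VV} N. Van de Berg and A. Van Werde, Are sparse graphs typically determined by their spectrum?, arXiv:2602.22757.
\bibitem{WBHL} J. Wang, F. Belardo, Q. Huang and E. M. Li Marzi, Spectral characterizations of dumbbell graphs, \emph{Electron. J. Combin.} 17 (2010), R42.
\bibitem{WX} W. Wang and C.-X. Xu, On the spectral characterization of T-shape trees, \emph{Linear Algebra Appl.} 414 (2006), 492--501.
\bibitem{WN} R. Woo and A. Neumaier, On graphs whose spectral radius is bounded by $\frac32\sqrt2$, \emph{Graphs Combin.} 23 (2007), 713--726.
\bibitem{ZZ} X. Zhang and H. Zhang, Some graphs determined by their spectra, \emph{Linear Algebra Appl.} 431 (2009), 1443--1454.
\end{thebibliography}

\end{document}
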